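\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pbm}[thm]{Problem}
\newtheorem{open}[thm]{Open Problem}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}{Example}[section]

\newcommand{\qed}{\hspace{1em}$\Box$\bigskip}
\newcommand{\prf}{{\sc Proof.}\ }
\newcommand{\iter}{\mathrm{Iter}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\coker}{\mathrm{coker}\,}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\CH}{\check{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Six, eight, or infinitely many?\\ Iterating a function on a compact set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
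\maketitle

\begin{abstract}
Let $C\subseteq\R^n$ be compact and connected, and let $f:C\to\R^n$ be a continuous map sending $\partial C$ into $C$. Gobbino and Simon proved that some point can be iterated five times, gave an example in which the maximum is six, and asked which of the two numbers is always guaranteed.

We prove that it is six. If $C$ is a polyhedron with first Betti number zero, the guaranteed number is eight. No finite degree of connectivity of $C$ guarantees a ninth iteration, while an acyclic polyhedron contains a fixed point. We also obtain optimal estimates in more general ambient spaces.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020:} 37B99, 54H25, 55M20, 55N05.

\medskip
\noindent{\bf Key words:} discrete viability theory, iteration of functions, Mayer--Vietoris sequence, independence complex, James construction.
\end{abstract}

\section{Introduction}

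Consider a continuous function $f$ which is defined on a closed subset $C$ of a space $X$ and takes values in $X$. An \emph{orbit of length $k$} is a sequence $x_0,\ldots,x_k$ with $x_{i+1}=f(x_i)$, so that every term but the last has to lie in $C$. \textsc{M.~Gobbino} and \textsc{R.~S.~Simon}~\cite{GS}, motivated by quitting games, asked how long an orbit must exist when $f(\partial C)\subseteq C$. Their model case is the following.

\begin{pbm}\label{pbm:main}
Suppose that $X=\R^n$, that $C$ is nonempty, compact and connected, and that $f(\partial C)\subseteq C$. What is the largest $k$ for which an orbit of length $k$ necessarily exists?
\end{pbm}

Three groups of earlier results bear on this question.
\begin{itemize}
\item \emph{Bounds on the length of orbits.} The main theorem of~\cite{GS} (Theorem~2.7; we use the numbering of the arXiv version) gives four iterations when $X$ and $C$ are connected. It gives five when $X$ is also paracompact Hausdorff, locally connected, and $\CH^1(X)=0$. An example in the plane stops at six. Open Problem~6.3 of~\cite{GS} asks whether the answer to Problem~\ref{pbm:main} is five or six, and the lines after it ask whether $\CH^1(C)=0$ gives more. We know of no later improvement of these bounds.

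\item \emph{Fixed point theorems.} Under strong assumptions the boundary condition produces a fixed point. Results of this kind are due to \textsc{D.~Henderson} and \textsc{G.~R.~Livesay}~\cite{HL}, \textsc{R.~F.~Brown}~\cite{Br} and \textsc{J.~W.~Jaworowski}~\cite{Jaw}; see also~\cite{Sr} and \cite[Theorem~2.7(5)]{GS}. Open Problem~6.2 of~\cite{GS} asks for results between five iterations and a fixed point.

\item \emph{Dynamics on highly connected spaces.} \textsc{R.~Shi} and \textsc{M.~Tsukamoto}~\cite{ST} showed that a single compact system without fixed points can receive equivariant maps from arbitrarily highly connected free $\Z_p$-complexes. We do not use their theorem, but it suggests that connectivity alone cannot force long orbits.
\end{itemize}

We show that the answer to Problem~\ref{pbm:main} is six, and we determine how the answer depends on the connectivity of $C$ when $C$ is a polyhedron. It rises to eight as soon as $H_1(C;\Q)=0$. It remains eight for $m$-connected polyhedra, however large $m$ is. It becomes infinite when $C$ is acyclic.

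The sixth iteration comes from an integer-valued function which moves in a fixed direction along orbits and so cannot be bounded. The seventh and eighth come from a determinant: if they were missing, $1-z$ would be the quotient of two polynomials with nonzero constant term and no linear term. The examples with exactly eight iterations are built from the James model of the loop space of $S^2$.

Section~\ref{sec:statements} contains the statements and Section~\ref{sec:proofs} their proofs. The examples which establish optimality are in Section~\ref{sec:examples}, and Section~\ref{sec:open} lists some remaining questions.

\section{Statements}\label{sec:statements}

We write $\CH^*$ for \v{C}ech--Alexander cohomology with integer coefficients, and $H_*$ for singular homology with \emph{rational} coefficients. A space is \emph{acyclic} if it has the rational homology of a point. We call $(X,C)$ a \emph{polyhedral pair} if $X$ has a locally finite triangulation in which $C$ is a finite subcomplex. For instance, $\R^n$ and any compact polyhedron in it form such a pair. For piecewise linear topology we refer to~\cite{RS}.

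\subsection{General spaces}

\begin{pbm}\label{pbm:map}
Let $C$ be a nonempty closed subset of a topological space $X$, and let $f:C\to X$ be continuous with $f(\partial C)\subseteq C$. Estimate the maximal length of an orbit.
\end{pbm}

Apart from the sets $F_n$, the following notation is that of~\cite{GS}.

\begin{defn}
Put $C_0:=X$ and $C_{n+1}:=f^{-1}(C_n)\subseteq C$, and then
$$A_n:=C_n\setminus C_{n+1},\qquad F_n:=A_n\cup C_{n+2},\qquad \iter(f,C,X):=\sup\{n:\ C_n\neq\emptyset\}.$$
\end{defn}

Thus $C_1=C$, and $\iter(f,C,X)$ is the supremum of the lengths of orbits. Our proofs use the way in which the sets $F_n$ overlap. The fact that they are closed is \cite[Proposition~2.5(4)]{GS}.

\begin{prop}\label{prop:F}
In the setting of Problem~\ref{pbm:map}, the following hold for every $n\geq0$.
\begin{enumerate}
\item $F_n$ is closed, and $F_{n+1}=f^{-1}(F_n)$.
\item $F_m\subseteq F_n$ whenever $m\geq n+2$.
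\item $F_n\cup F_{n+1}=C_n$ and $F_n\cap F_{n+1}=C_{n+3}$.
\item $F_n\cup C_{n+1}=C_n$ and $F_n\cap C_{n+1}=C_{n+2}$.
\end{enumerate}
\end{prop}

Our first result contains the answer to Problem~\ref{pbm:main}. Its first statement is \cite[Theorem~2.7(4)]{GS} without local connectedness.

\begin{thm}\label{thm:six}
Let $X$, $C$, $f$ be as in Problem~\ref{pbm:map}. Assume that $C$ is connected, and that $X$ is a connected paracompact Hausdorff space with $\CH^1(X)=0$.
\begin{enumerate}
\item We have $\iter(f,C,X)\geq5$.
\item If $f(C)$ is contained in a compact set, in particular if $C$ is compact, then $\iter(f,C,X)\geq6$.
\end{enumerate}
\end{thm}

Statement (2) is optimal in $\R^n$ for every $n\geq2$ (Example~\ref{ex:six}). It fails without a compactness assumption, by \cite[Example~4.4]{GS}.

\subsection{Polyhedra}

\begin{thm}\label{thm:poly}
Let $X$, $C$, $f$ be as in Problem~\ref{pbm:map}. Assume that $(X,C)$ is a polyhedral pair, and that $X$ and $C$ are connected.
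\begin{enumerate}
\item If $H_1(X)=H_1(C)=0$, then $\iter(f,C,X)\geq7$.
\item If $H_1(X)=H_1(C)=H_2(X)=0$, then $\iter(f,C,X)\geq8$.
\item If $X$ and $C$ are acyclic, then $f$ has a fixed point.
\end{enumerate}
\end{thm}

Statement (1) is optimal by Example~\ref{ex:seven}. Statement (3) is a variant of the classical theorems quoted in the introduction, and its proof is Hopf's trace argument. We include it to complete the picture. The next result shows that no finite amount of connectivity gives anything between (2) and (3).

\begin{thm}\label{thm:sharp}
Let $d\geq2$. For every sufficiently large $n$ there exist a compact $(d-1)$-connected polyhedron $C\subseteq\R^n$ and a continuous map $f:C\to\R^n$ such that $f(\partial C)\subseteq C$ and $\iter(f,C,\R^n)=8$.
\end{thm}

For $X=\R^n$ and $C$ compact and connected, with $n$ unrestricted, we therefore have the following exact values.
\begin{center}
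\begin{tabular}{l|c}
further assumption on $C$ & guaranteed iterations\\ \hline
none & $6$\\
polyhedron with $H_1(C)=0$ & $8$\\
$m$-connected polyhedron, for any fixed $m\geq1$ & $8$\\
acyclic polyhedron & $+\infty$
\end{tabular}
\end{center}

\begin{rmk}\em
Example~4.7 of~\cite{GS} is meant to show that the vanishing of higher cohomology groups does not give an infinite orbit. For polyhedra, its final assertion would contradict Theorem~\ref{thm:poly}(3). As printed in the arXiv version, however, that example does not work in $\C^n$ with $n\geq2$. The set $\{z_1=0\}$ is invariant and misses the open set which is removed, so infinite orbits do exist. Theorem~\ref{thm:sharp} provides the intended conclusion, with a bound that does not depend on the dimension.
\end{rmk}

\section{Proofs}\label{sec:proofs}

\subsection{Algebraic and topological lemmata}

The first lemma is responsible for the seventh and eighth iterations. The idea of reading a Lefschetz number from the torsion of a complex over a polynomial ring goes back to \textsc{J.~Milnor}~\cite{Mi}.

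\begin{lem}\label{lem:alg}
Let $V_n$ $(n\geq0)$ be finite-dimensional vector spaces over $\Q$. Let
$$\varphi:V_{n+1}\to V_n,\qquad a:V_{n+2}\to V_n,\qquad b:V_{n+3}\to V_n$$
be commuting linear maps with $a^3=b^2$, and let $e:V_n\to\Q$ be linear maps with $e\varphi=ea=eb=e$. Put $R_n:=V_n\oplus V_{n+1}$, let $\varphi$ act on it componentwise, and set $e(u,v):=eu+ev$. Define $\delta:R_{n+3}\to R_n$ by
$$\delta(u,v):=(bu+a^2v,\,-au-bv).$$
Assume that for $n=0$ and $n=1$ the sequence
\begin{equation}\label{eq:exact}
R_{n+6}\xrightarrow{\ \delta\ }R_{n+3}\xrightarrow{\ \delta\ }R_n\xrightarrow{\ e\ }\Q\longrightarrow0
\end{equation}
is exact. Then there exists $\gamma\in R_5$ with $\delta\gamma=0$ and $\varphi\gamma\neq0$.
\end{lem}

\prf
Define $\iota:R_{n+1}\to R_n$ by $\iota(u,v):=(av,u)$. Then $\delta\iota=-\iota\delta$ and $e\iota=e$. Let $\Lambda:=\Q[z]$, write $V[z]$ for $V\otimes\Lambda$, and extend all maps $\Lambda$-linearly. The sequences (\ref{eq:exact}) remain exact. With $t:=z\varphi$, define
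$$R_5[z]\xrightarrow{\ d_2\ }R_2[z]\xrightarrow{\ d_1\ }V_0[z]$$
by
\begin{align*}
d_1(p,q)&:=(a-t^2)p+(b-t^3)q,\\
d_2(u,v)&:=\bigl((b-t^3)u+(a^2+at^2+t^4)v,\ -(a-t^2)u-(b+t^3)v\bigr).
\end{align*}
Since $a^3=b^2$, we have $d_1d_2=0$.

\medskip
\emph{Step 1.} We prove that $\coker d_1\cong\Lambda/(1-z)$.

Let $N:=\delta R_3[z]+(\iota-t)R_1[z]$. From (\ref{eq:exact}) and $e(\iota-t)=(1-z)e$ we get $R_0[z]/N\cong\Lambda/(1-z)$. The map $\omega:R_0[z]\to V_0[z]$ given by $\omega(u,v):=u+tv$ is onto. Its kernel consists of the elements $(-tv,v)=(\iota-t)(v,0)$, which lie in $N$. Moreover
$$\omega(\iota-t)(u,v)=d_1(v,0),\qquad \omega\delta(u,v)=d_1\bigl(-tu+(a+t^2)v,\ u-tv\bigr).$$
Hence $\omega(N)=\im d_1$, and the claim follows.

\medskip
\emph{Step 2.} We prove that $\ker d_1=\im d_2$.

Let $d_1(p,q)=0$. Put $x_2:=p+tq$, and
$$x:=(tx_2+aq,\,x_2)\in R_1[z],\qquad y:=(q,0)\in R_3[z].$$
Then $(\iota-t)x+\delta y=(d_1(p,q),0)=0$. Applying $e$ we find $(1-z)ex=0$. Hence $x=\delta x'$ for some $x'=(x_4,x_5)\in R_4[z]$. Now
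$$\delta(\iota+t)x'=-(\iota-t)x=\delta y,$$
so $y=(\iota+t)x'+\delta y'$ for some $y'=(y_6,y_7)\in R_6[z]$. Taking components, we obtain
\begin{align*}
p+tq&=-ax_4-bx_5,\\
q&=ax_5+tx_4+by_6+a^2y_7,\\
0&=x_4+tx_5-ay_6-by_7.
\end{align*}
Eliminating $x_4$ gives
\begin{align*}
q&=(a-t^2)x_5+(b+at)y_6+(a^2+bt)y_7,\\
p&=-(b-t^3)x_5-(a^2+at^2+bt)y_6-(ab+a^2t+bt^2)y_7.
\end{align*}
This says that $(p,q)=-d_2\bigl(x_5+ty_6+(a+t^2)y_7,\ y_6+ty_7\bigr)$.

\medskip
\emph{Step 3.} Let $G$ be the kernel of $\delta:R_5\to R_2$, and suppose that $\varphi G=0$.

The entries of $d_2-\delta$ are multiples of $t$, so $d_2$ vanishes on $G[z]$. Choose a complement $W$ of $G$ in $R_5$, and a complement $U$ of $\delta W$ in $R_2$. By Step~2 we have $\ker d_1=d_2(W[z])$. Consider
$$\Phi:W[z]\oplus U[z]\to R_2[z],\quad \Phi(w,u):=d_2w+u,\qquad\quad \Psi:=d_1|_{U[z]}.$$
The matrix of $\Phi$ is square and invertible at $z=0$, so $\Phi$ is injective with torsion cokernel. The map $\Psi$ is also injective: if $d_1u=0$, then $u=d_2w$ with $w\in W[z]$, and $\Phi(-w,u)=0$. Moreover $d_1$ induces an isomorphism from $\coker\Phi$ onto $\im d_1/\im\Psi$. By Step~1 there is therefore an exact sequence
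$$0\longrightarrow\coker\Phi\longrightarrow\coker\Psi\longrightarrow\Lambda/(1-z)\longrightarrow0.$$
In particular $\coker\Psi$ is a torsion module, and the matrix of $\Psi$ is square.

Up to a nonzero constant, the determinant of a nonsingular matrix over $\Lambda$ is the characteristic polynomial of $z$ acting on its cokernel. Hence
$$\det\Psi=c\,(1-z)\det\Phi\qquad\text{for some }c\in\Q\setminus\{0\}.$$
In bases defined over $\Q$, no entry of $\Phi$ or $\Psi$ has a linear term in $z$. Such polynomials form a ring, so neither determinant has a linear term. But then the coefficient of $z$ on the right-hand side is $-c\det\Phi(0)\neq0$, a contradiction.
\qed

The other two lemmata are needed for Theorem~\ref{thm:sharp}. Let
$$\Delta_k:=\Bigl\{s\in[0,1]^{k+1}:\ \sum_{i=0}^k s_i=1,\ \ s_is_{i+1}=0\text{ for }0\leq i<k\Bigr\}.$$
This is the independence complex of the path with vertices $0,\ldots,k$. The next lemma uses the usual homotopy colimit construction to turn a family of sets which behaves like the $F_n$ into a map with short orbits.

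\begin{lem}\label{lem:hocolim}
Let $k\geq3$, let $Y_0,\ldots,Y_k$ be subpolyhedra of a compact polyhedron $Y$, and let $g:Y_1\cup Y_2\to Y$ be continuous. Assume that
\begin{itemize}
\item[(Y1)] $Y_m\subseteq Y_n$ whenever $m\geq n+2$;
\item[(Y2)] $Y_{n-1}\cap Y_n\subseteq\bigcup_{m>n}Y_m$ for $1\leq n\leq k$;
\item[(Y3)] $g(Y_n)\subseteq Y_{n-1}$ for $1\leq n\leq k$.
\end{itemize}
Consider
$$Z:=\{(s,y)\in\Delta_k\times Y:\ y\in Y_n\text{ whenever }s_n>0\}$$
and its subsets $Z_1:=\{s_0=0\}$, $Z':=\{s_1=0\}$ and $Z_2:=Z_1\cap Z'$. Then the following hold.
\begin{enumerate}
\item These sets are compact polyhedra, and $Z=Z_1\cup Z'$.
\item The formula $h(s,y):=((s_1,\ldots,s_k,0),g(y))$ defines a continuous map $h:Z_1\to Z$ with $h(Z_2)\subseteq Z_1$ and $\iter(h,Z_1,Z)\leq k$.
\item The projection $\pr:Z\to Y$ sends $Z'$ into $Y_0$, and it restricts to homotopy equivalences $Z_1\to Y_1\cup Y_2$ and $Z_2\to Y_2\cup Y_3$.
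\end{enumerate}
\end{lem}

\prf
The set $Z$ is the union of the products $\sigma\times\bigcap_{n\in\sigma}Y_n$ over the simplices $\sigma$ of $\Delta_k$, and $s_0s_1=0$. This gives (1). The map $h$ is well defined by (Y1) and (Y3). An orbit of length $k+1$ would start at a point with $s_0=\cdots=s_k=0$, so (2) holds.

By (Y1) we have $\pr(Z')\subseteq Y_0$ and $\pr(Z_i)=Y_i\cup Y_{i+1}$ for $i=1,2$. The fibre of $\pr|_{Z_i}$ over $y$ is the subcomplex of $\Delta_k$ spanned by $\{n\geq i:\ y\in Y_n\}$. If $m$ is the largest element of this set, then $m-1$ is not in it, by (Y2). So the fibre is a cone with apex $m$. A surjective map between compact polyhedra whose fibres are contractible polyhedra is a homotopy equivalence, by the theorems of \textsc{S.~Smale}~\cite{Sm} and Whitehead.
\qed

The last lemma moves an example into Euclidean space without lengthening its orbits.

\begin{lem}\label{lem:euclid}
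Let the compact polyhedron $Z$ be the union of subpolyhedra $Z_1$ and $Z'$, and put $Z_2:=Z_1\cap Z'$. Let $h:Z_1\to Z$ be continuous, with $h(Z_2)\subseteq Z_1$ and $\iter(h,Z_1,Z)\leq k$. Let $d\geq2$, and let $\alpha:S^d\to Z_2$ be a map such that
\begin{itemize}
\item[(i)] $\alpha$ is a homotopy equivalence from $S^d$ to $Z_1$;
\item[(ii)] the identity of $Z_2$ extends to a map $Z'\to Z_2\cup_\alpha D^{d+1}$.
\end{itemize}
Then for all large $n$ there are a compact $(d-1)$-connected polyhedron $C\subseteq\R^n$ and a continuous map $f:C\to\R^n$ with $f(\partial C)\subseteq C$ and $\iter(f,C,\R^n)\leq k$.
\end{lem}

\prf
Both conditions depend only on the homotopy class of $\alpha$, so we may take $\alpha$ simplicial.

\medskip
\emph{Step 1. An embedding.} Let $L$ be the union of $Z_2\times[0,1]$ and the simplicial mapping cylinder of $\alpha:S^d\to Z_2\times\{1\}$, and let $S$ be the free end of this cylinder. Glue $L$ to $Z_1$ along $Z_2=Z_2\times\{0\}$, and call the result $P$. The natural deformation retraction $r:P\to Z_1$ satisfies $r(L)=Z_2$. By (i) there is also a strong deformation retraction $q:P\to S$.

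Using the maximum norm, define in $\R^{d+1}\times\R^{n-d-1}$
$$E:=\{(x,y):\ 1\leq|x|\leq2,\ |y|\leq1\},\qquad B:=\{(x,0):\ |x|\leq1\}.$$
Identify $S$ with the sphere $B\cap E\subseteq\partial E$. The map $p(x,y):=(x/|x|,0)$ is a deformation retraction of $E$ onto $S$. For large $n$, by general position, $q$ is homotopic rel $S$ to a piecewise linear embedding of $P$ in $E$ which meets $\partial E$ exactly in $S$. From now on $P\subseteq E$.

As maps into $P$, we have $p|_P\simeq q\simeq\mathrm{id}_P$ rel $S$. Hence the map $P\cup\partial E\to P$ which equals the identity on $P$ and $p$ on $\partial E$ is homotopic to a restriction of $p$. By the homotopy extension property it extends to a retraction $\rho:E\to P$, and $\rho(\partial E)\subseteq S$.

\medskip
\emph{Step 2. A map from $Z$ to $\R^n$.} The space $L\cup B$ is homotopy equivalent rel $Z_2$ to $Z_2\cup_\alpha D^{d+1}$. By (ii), the identity of $Z_1$ extends to a map $\eta:Z\to P\cup B$ with $\eta(Z')\subseteq L\cup B$. Whenever $x\in Z'$ and $\eta(x)=(y,s)\in Z_2\times[0,1]$, replace $s$ by $\max\{s,\min\{1,\mathrm{dist}(x,Z_2)\}\}$. The new $\eta$ is continuous, it is the identity on $Z_1$, and $\eta^{-1}(Z_1)=Z_1$.

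\medskip
\emph{Step 3. The set $C$ and the map $f$.} For $0<\ep<1$ let $K_\ep:=L\setminus(Z_2\times[0,\ep))$. Choose a regular neighborhood $N_\ep$ of $K_\ep$ in $E$ which is contained in the relatively open set $\rho^{-1}(P\setminus Z_1)$. Let $C$ be the closure of $E\setminus N_\ep$, and let
$$f:=\eta\circ h\circ r\circ\rho\,|_C.$$
The polyhedron $C$ contains $Z_1$ and is a deformation retract of $E\setminus K_\ep$. Since $E\simeq S^d$, general position shows that $C$ is $(d-1)$-connected for large $n$. We have $\partial C\subseteq\partial E\cup N_\ep$, and $\rho$ sends this set into $L$. Hence $f(\partial C)\subseteq\eta h(Z_2)\subseteq Z_1\subseteq C$.

Suppose that for every $\ep$ the map $f$ has an orbit $x_0,\ldots,x_{k+1}$, and put $y_i:=r\rho(x_i)\in Z_1$ for $0\leq i\leq k$. For $1\leq i\leq k$ we have
$$x_i=\eta h(y_{i-1})\in(P\cup B)\cap C\subseteq Z_1\cup(Z_2\times[0,\ep]),\qquad y_i=r(x_i).$$
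Let $\ep\to0$ along a sequence for which all the $y_i$ converge. The limits, which we still call $y_i$, satisfy $\eta h(y_{i-1})=y_i\in Z_1$, and therefore $h(y_{i-1})=y_i$ by Step~2. Then $y_0,\ldots,y_k,h(y_k)$ is an orbit of $h$ of length $k+1$, which is impossible. So $\iter(f,C,\R^n)\leq k$ for some $\ep$.
\qed

\subsection{Proof of Proposition~\ref{prop:F}}

From $f^{-1}(C_n)=C_{n+1}$ we get $f^{-1}(F_n)=F_{n+1}$. The set $F_0=(X\setminus C)\cup C_2$ is closed because $C_2$ is closed and contains $\partial C$. Statement (1) follows by induction. The other statements follow from the fact that $F_n=C_n\setminus A_{n+1}$.
\qed

\subsection{Proof of Theorem~\ref{thm:six}}

Suppose that $C_6=\emptyset$. We construct an unbounded function on $F_1$, and then show that it must be bounded in each of the two cases to be excluded.

Since $C\neq\emptyset$ and all orbits are finite, $F_0\supseteq A_0$ and $F_1\supseteq A_1$ are nonempty. By Proposition~\ref{prop:F}, the set $F_0\cap F_1=C_3$ is the disjoint union of the closed sets $F_3$ and $F_4$. The Mayer--Vietoris sequence of the closed cover $X=F_0\cup F_1$ (see \cite[Chapter~6]{Sp}) contains
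$$\CH^0(F_0)\oplus\CH^0(F_1)\longrightarrow\CH^0(C_3)\longrightarrow\CH^1(X)=0.$$
So there are locally constant functions $u:F_0\to\Z$ and $v:F_1\to\Z$ such that
\begin{equation}\label{eq:uv}
u-v=1\ \text{ on }F_3,\qquad u-v=0\ \text{ on }F_4.
\end{equation}

\emph{Step 1.} Every value of $v$ is attained on $C_3$.

Indeed, a level set of $v$ is open and closed in $F_1$. If it misses $F_0\cap F_1$, then it is open and closed in $X$, and disjoint from $F_0$. As $X$ is connected, it is empty.

\medskip
\emph{Step 2.} There is an integer $c$ such that
\begin{equation}\label{eq:c}
u\circ f=v+c\ \text{ on }F_1,\qquad v\circ f=u+c-1\ \text{ on }F_2.
\end{equation}

Consider the locally constant functions $u\circ f-v$ on $F_1$ and $v\circ f-u+1$ on $F_2$. On $F_1\cap F_2=F_4\cup F_5$ their difference is $(u-v)\circ f+(u-v)-1$. By (\ref{eq:uv}) it vanishes on $F_4$, because $f(F_4)\subseteq F_3$. It also vanishes on $F_5$, because $F_5\subseteq F_3$ and $f(F_5)\subseteq F_4$. So the two functions define a locally constant function on the connected set $C=F_1\cup F_2$, and this is the constant $c$.

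\medskip
\emph{Step 3.} The function $v$ is unbounded.

If $x\in F_3$, then $x\in F_1$ and $f(x)\in F_2$, so (\ref{eq:c}) gives
$$v(f^2(x))=v(x)+2c-1.$$
If $x\in F_4$, then $x\in F_2$, $u(x)=v(x)$ and $f(x)\in F_3$. Hence $v(f(x))=v(x)+c-1$, and
$$v(f^3(x))=v(x)+3c-2.$$
The integers $2c-1$ and $3c-2$ are both positive if $c\geq1$, and both negative if $c\leq0$. By Step~1, $v$ has no maximum in the first case and no minimum in the second.

\paragraph{Statement (1)}
Suppose that $C_5=\emptyset$. Then $F_1\cap F_2=F_4$, and on this set $u=v$. So $v$ on $F_1$ and $u$ on $F_2$ define a locally constant function on $C$. Thus $v$ is constant, against Step~3.

\paragraph{Statement (2)}
Suppose that $C_6=\emptyset$ and that $f(C)$ lies in a compact set $K$. Then $u$ is bounded on $K\cap F_0$. So $v=u\circ f-c$ is bounded on $F_1$, against Step~3.
\qed

\subsection{Proof of Theorem~\ref{thm:poly}}

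Let $C^*$ denote the closure of $X\setminus C$. Both $C^*$ and $\partial C=C\cap C^*$ are subcomplexes of $X$. A simplicial approximation of $f$ sends each $x$ into the smallest closed simplex containing $f(x)$, so it also maps $\partial C$ into $C$.

For the first two statements, suppose that $\iter(f,C,X)\leq k$, where $k=6$ or $k=7$. The map $f$ is a uniform limit of simplicial approximations. If all of them had an orbit of length $k+1$, so would $f$, by the compactness of $C$. We may therefore assume that $f$ is piecewise linear. Then $F_0=C^*\cup C_2$ is a subpolyhedron of $X$, and $C_n$ and $F_n$ are compact subpolyhedra for $n\geq1$.

Put $V_n:=H_0(F_n)$. Let $a$ and $b$ be induced by the inclusions $F_{n+2}\subseteq F_n$ and $F_{n+3}\subseteq F_n$, let $\varphi$ be induced by $f$, and let $e$ be the augmentation. These maps satisfy the identities required in Lemma~\ref{lem:alg}, whose notation we adopt. The cover $C_n=F_n\cup F_{n+1}$ has the Mayer--Vietoris sequence
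\begin{equation}\label{eq:MV}
H_1(C_n)\xrightarrow{\ \partial_*\ }H_0(C_{n+3})\longrightarrow R_n\longrightarrow H_0(C_n)\longrightarrow0.
\end{equation}
With the usual signs, the composition $R_{n+3}\to H_0(C_{n+3})\to R_n$ is $\delta$. Hence $H_0(C_n)=R_n/\delta R_{n+3}$ for every $n$. For $n=0,1$ we have $H_0(C_n)=\Q$ and $H_1(C_n)=0$, so (\ref{eq:exact}) is exact. Also $V_0$ is finite-dimensional, by (\ref{eq:MV}) with $n=0$.

By Lemma~\ref{lem:alg}, there is $\gamma\in R_5$ with $\delta\gamma=0$ and $\varphi\gamma\neq0$. We derive a contradiction in both cases.

\paragraph{Statement (1)}
Here $k=6$, so $R_7=0$. By (\ref{eq:exact}) with $n=1$, the map $\delta:R_4\to R_1$ is injective. Since $\delta\varphi\gamma=\varphi\delta\gamma=0$, we get $\varphi\gamma=0$.

\paragraph{Statement (2)}
Here $k=7$, so $H_0(C_5)=R_5$ and $H_0(C_6)=R_6$. In these terms the inclusion $C_6\subseteq C_5$ induces $\iota(u,v)=(av,u)$, and $f:C_6\to C_5$ induces $\varphi$. By (\ref{eq:MV}) with $n=2$, we have $\gamma=\partial_*c$ for some $c\in H_1(C_2)$.

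The cover $C=F_1\cup C_2$ has intersection $C_3$, and $H_1(C)=0$. Hence there is $c'\in H_1(C_3)$ whose image in $H_1(F_1)$ is $0$ and whose image in $H_1(C_2)$ is $c$. Since $f(F_1)\subseteq F_0$, the class $f_*c'\in H_1(C_2)$ vanishes in $H_1(F_0)$. On the other hand $H_2(X)=H_1(C)=0$, so by excision
$$H_2(F_0,C_2)\cong H_2(X,C)=0.$$
Thus $H_1(C_2)\to H_1(F_0)$ is injective, and $f_*c'=0$.

Let $\gamma':=\partial_*c'\in R_6$. We use the naturality of (\ref{eq:MV}) twice. The map $f:C_3\to C_2$ sends $F_3$ into $F_2$ and $F_4$ into $F_3$, so $\varphi\gamma'=\partial_*f_*c'=0$. The inclusion $C_3\subseteq C_2$ sends $F_3$ into $F_3$ and $F_4$ into $F_2$, so $\gamma=\pm\iota\gamma'$. Therefore $\varphi\gamma=\pm\iota\varphi\gamma'=0$.

\paragraph{Statement (3)}
Suppose that $f$ has no fixed point. Subdivide $X$ so finely that each simplex $\sigma$ of $C$ is disjoint from all closed simplices which meet $f(\sigma)$. Let $f'$ be a simplicial approximation of $f$, defined on a further subdivision of $C$. Then $f'(\sigma)\cap\sigma=\emptyset$ for every $\sigma$.

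We use rational simplicial chains. Since $H_*(C^*,\partial C)\cong H_*(X,C)=0$, there is a chain retraction from the chains of $C^*$ onto those of $\partial C$. Together with the identity on $C$, it gives a chain retraction $\rho$ from the chains of $X$ onto those of $C$. Let $T:=\rho\circ f'_\#\circ\mathrm{sd}$, where $\mathrm{sd}$ is the subdivision operator.

If $\sigma\subseteq\partial C$, then $T\sigma=f'_\#\mathrm{sd}\,\sigma$, which does not involve $\sigma$. Otherwise, $f'_\#\mathrm{sd}\,\sigma$ is the sum of a chain in $C$ which does not involve $\sigma$ and a chain in $C^*$. The latter is sent by $\rho$ into $\partial C$, so again $T\sigma$ does not involve $\sigma$. By Hopf's trace formula, the Lefschetz number of $T$ is $0$. But $C$ is acyclic and $T$ induces the identity on $H_0(C)$, so this number is $1$.
\qed

\section{Examples}\label{sec:examples}

For $n=2$ the first example is \cite[Example~4.6]{GS}. We add the remaining coordinates to show that six is optimal in every dimension $n\geq2$.

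\begin{ex}\label{ex:six}\em
In polar coordinates $(\rho,\theta)$, let
$$K:=\{1\leq\rho\leq2\}\cup\{2\leq\rho\leq3,\ 2\pi/5\leq\theta\leq8\pi/5\}.$$
Let $C:=K\times[-1,1]^{n-2}\subseteq\R^n$ and, with $|y|$ the maximum norm,
$$f(\rho,\theta,y):=\left(\frac{5-\max\{|\rho-2|,|y|\}}{2},\ \theta+\frac{4\pi}{5},\ 0\right).$$
Boundary points with $\rho\in\{1,3\}$ or $|y|=1$ are sent to the circle $\rho=2$. All other boundary points have $|\theta|\leq2\pi/5$, and are sent to angles in $[2\pi/5,6\pi/5]$. So $f(\partial C)\subseteq C$.

In any orbit, the points $x_2,x_3,\ldots$ have $\rho>2$. The angles of $x_2,\ldots,x_6$ are equally spaced on the circle, so one of them lies in $(-2\pi/5,2\pi/5)$, and the corresponding point is not in $C$. Together with Theorem~\ref{thm:six}, this gives $\iter(f,C,\R^n)=6$.
\end{ex}

The second example shows that the eighth iteration does require the assumption on $H_2(X)$.

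\begin{ex}\label{ex:seven}\em
Let $X:=\Delta_7$, let $C:=\{s\in X:\ s_0=0\}$, and let $f(s):=(s_1,\ldots,s_7,0)$. On $\partial C$ we have $s_1=0$, so $f(\partial C)\subseteq C$. Clearly $\iter(f,C,X)=7$.

By a result of \textsc{D.~Kozlov}~\cite{Ko}, the independence complex of a path with $3j+1$ vertices is contractible, and that of a path with $3j-1$ or $3j$ vertices is homotopy equivalent to $S^{j-1}$. Hence $X\simeq S^2$, and $C\cong\Delta_6$ is contractible.
\end{ex}

The last example proves Theorem~\ref{thm:sharp}. In it we repeatedly use a standard consequence of the homotopy extension property. Suppose that $g$ is defined on a subpolyhedron, and that $\psi$ is a homotopy equivalence defined on the target of $g$. If $\psi g$ is homotopic to a map which extends to the whole polyhedron, then $g$ extends as well.

\begin{ex}\label{ex:eight}\em
Fix $d\geq2$. We construct data for Lemma~\ref{lem:hocolim} with $k=8$, and then apply Lemma~\ref{lem:euclid}.

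\medskip
\emph{Step 1. The James spaces.} Let $S^1=\partial D^2\subseteq\C$. Following \textsc{I.~M.~James}~\cite{Ja}, let $J_d$ be the space of words with at most $d$ letters from $S^1$, where the letter $1$ may be deleted. It is the realization of a finite simplicial set, hence a compact polyhedron, and $J_{d-1}$ is a subpolyhedron. The words with exactly $d$ letters different from $1$ form an open $d$-cell, with characteristic map $\chi:D^d\to J_d$.

We write $J:=J_d$ and $J':=J_{d-1}$. Let $\mu:S^1\times J'\to J$ place a letter in front of a word, and let $\tau:J\to J$ conjugate every letter. Then
$$\mu(1,\xi)=\xi,\qquad \tau\mu(w,\xi)=\mu(\bar w,\tau\xi).$$

The space $Q_d:=(D^2\times J_{d-1})\cup_\mu J_d$ is contractible. Indeed, $Q_1=D^2$. For $d\geq2$, the ball $D^2\times D^{d-1}$ maps to $Q_d$ through the characteristic map of the top cell of $J_{d-1}$. This map sends $(D^2\times\partial D^{d-1})\cup(\{1\}\times D^{d-1})$ into $Q_{d-1}$, and the rest of the ball bijectively onto $Q_d\setminus Q_{d-1}$. Since the ball deformation retracts onto that subset, $Q_d$ deformation retracts onto $Q_{d-1}$.

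\medskip
\emph{Step 2. The sets $Y_n$.} Let $Y_1:=(D^2\times J')\cup J$, where $J'\subseteq J$ is identified with $\{1\}\times J'$. The map $p:Y_1\to J$ which is the identity on $J$ and sends $(w,\xi)$ to $\xi$ is a homotopy equivalence.

Let $Y_2$ be a compact polyhedron containing $S^1\times J'$, with a homotopy equivalence $\psi:Y_2\to J$ which extends $\mu$. The simplicial mapping cylinder of a simplicial approximation of $\mu$ has this property. Glue $Y_2$ to $Y_1$ along $S^1\times J'$. Denoting by $I_+$ and $I_-$ the closed upper and lower halves of $S^1$, put
$$Y_3:=(I_+\times J')\cup J,\qquad Y_4:=I_-\times J',\qquad Y_5:=I_+\times J',$$
$$Y_6:=Y_8:=\{1\}\times J',\qquad Y_7:=\{-1\}\times J'.$$

The set $M:=Y_2\cup Y_3=Y_2\cup J$ is $Y_2$ with the top cell of $J$ attached. Extend $\psi$ to $M$ by the identity on $J$. Since $\psi|_{Y_2}$ is a homotopy equivalence which fixes $J'$, there is $\chi':D^d\to Y_2$ which agrees with $\chi$ on $\partial D^d$ and satisfies $\psi\chi'\simeq\chi$ rel $\partial D^d$. The maps $\chi$ and $\chi'$ together define $\beta:S^d\to M$. Let $Y_0$ be obtained by attaching a new $(d+1)$-cell to $M$ along $\beta$; to get a polyhedron, we use the simplicial mapping cone of an approximation of $\beta$. Let $Y:=Y_0\cup Y_1$. We need two facts.
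\begin{itemize}
\item[(a)] \emph{The map $\beta$ is a homotopy equivalence from $S^d$ to $Y_1\cup Y_2$.} The subspace $(D^2\times J')\cup Y_2$ is homotopy equivalent to $Q_d$, hence contractible. Collapsing it leaves the sphere $J/J'$, onto which $\beta$ has degree $\pm1$.
\item[(b)] \emph{The map $\psi$ extends to a homotopy equivalence $Y_0\to J$.} It extends because $\psi\beta$ is null-homotopic. The inclusion of $Y_2$ and $\beta$ give a homotopy equivalence $Y_2\vee S^d\simeq M$. Hence the inclusion $Y_2\subseteq Y_0$ is a homotopy equivalence, and so is the extension.
\end{itemize}

Condition (Y1) is clear. Condition (Y2) follows from
$$Y_0\cap Y_1=Y_3\cup Y_4,\qquad Y_1\cap Y_2=Y_4\cup Y_5,\qquad Y_2\cap Y_3=Y_5,$$
$$Y_3\cap Y_4=Y_4\cap Y_5=Y_7\cup Y_8,\qquad Y_5\cap Y_6=Y_8,\qquad Y_6\cap Y_7=Y_7\cap Y_8=\emptyset.$$

\emph{Step 3. The map $g$.} On $S^1\times J'$ we set
$$g(e^{i\theta},\xi):=\begin{cases}
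(-e^{i\theta},\tau\xi)\in Y_4&\text{if }0\leq\theta\leq\pi,\\
\mu(e^{-4i\theta},\tau\xi)\in J&\text{if }\pi\leq\theta\leq3\pi/2,\\
(-e^{2i\theta},\tau\xi)\in Y_5&\text{if }3\pi/2\leq\theta\leq2\pi.
\end{cases}$$
This map is continuous, and $g(Y_n)\subseteq Y_{n-1}$ for $4\leq n\leq8$. Its image lies in $Y_3\cup Y_4$, where both $p$ and $\psi$ are defined, and
$$pg(w,\xi)=\mu(\lambda(w),\tau\xi),\qquad \psi g(w,\xi)=\mu(\nu(w),\tau\xi).$$
Here $\lambda$ equals $1$, $e^{-4i\theta}$, $1$ on the three arcs, so it has degree $-1$. The map $\nu$ equals $-e^{i\theta}$, $e^{-4i\theta}$, $-e^{2i\theta}$. Its argument varies by $\pi-2\pi+\pi$, so it has degree $0$. We now make three extensions.
\begin{itemize}
\item Since $\lambda$ is homotopic to conjugation, $pg\simeq\tau\mu$, and $\tau\psi$ extends $\tau\mu$ over $Y_2$. So $g$ extends to a map $Y_2\to Y_1$.
\item On $J'=Y_6$, the map $g$ takes values in $Y_2$, and $\psi g(\xi)=\mu(-1,\tau\xi)$ is homotopic to $\tau|_{J'}$. So $g|_{J'}$ extends to a map $J\to Y_2$.
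\item Since $\nu$ extends to a map $D^2\to S^1$, the map $\psi g$ extends over $D^2\times J'$. By (b), $g$ extends to a map $D^2\times J'\to Y_0$.
\end{itemize}
The three domains meet only inside $S^1\times J'$, so we obtain a continuous map $g$ on $Y_1\cup Y_2$. It satisfies $g(Y_3)\subseteq Y_2$, $g(Y_2)\subseteq Y_1$ and $g(Y_1)\subseteq Y_0$. Thus (Y3) holds.

\medskip
\emph{Step 4. Conclusion.} Let $Z$, $Z_1$, $Z'$, $Z_2$, $h$ be given by Lemma~\ref{lem:hocolim}. Let $\kappa:M\to Z_2$ be a homotopy inverse of $\pr|_{Z_2}$, and put $\alpha:=\kappa\beta$. Since $\pr\circ\alpha\simeq\beta$, condition (i) of Lemma~\ref{lem:euclid} follows from (a).

The map $\kappa$ extends to a map $Y_0\to Z_2\cup_\alpha D^{d+1}$. Its composition with $\pr:Z'\to Y_0$ restricts on $Z_2$ to a map homotopic to the identity. So condition (ii) follows from the homotopy extension property.

For all large $n$, Lemma~\ref{lem:euclid} now provides a compact $(d-1)$-connected polyhedron $C\subseteq\R^n$ and a map $f$ with $f(\partial C)\subseteq C$ and $\iter(f,C,\R^n)\leq8$. Equality holds by Theorem~\ref{thm:poly}(2). This proves Theorem~\ref{thm:sharp}.
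\qed
\end{ex}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:six} needs no local regularity, whereas Lemma~\ref{lem:alg} depends on the spaces $V_n$ being finite-dimensional. Our results therefore do not decide the following case.

\begin{open}
How many iterations are guaranteed for an arbitrary compact connected set $C\subseteq\R^n$ with $\CH^1(C)=0$?
\end{open}

The answer is $6$, $7$ or $8$, by Theorems~\ref{thm:six} and~\ref{thm:sharp}.

Example~\ref{ex:eight} uses a large ambient dimension. Some restriction is necessary: a compact connected polyhedron $C\subseteq\R^2$ with $H_1(C)=0$ is acyclic, so $f$ has a fixed point.

\begin{open}
Given $d\geq2$, find the least $n$ for which the conclusion of Theorem~\ref{thm:sharp} holds.
\end{open}

Finally, we have considered only single-valued maps. The five iterations of~\cite{GS} persist for upper semicontinuous set-valued maps with connected values which send $\partial C$ into $C$.

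\begin{open}
Does a sixth iteration exist for such maps when $C\subseteq\R^n$ is compact and connected?
\end{open}

\begin{thebibliography}{99}

\bibitem{Br} \textsc{R.~F.~Brown}; A fixed point theorem for open $Q$-acyclic $n$-manifolds, \emph{Proc.\ Amer.\ Math.\ Soc.}\ \textbf{21} (1969), 621--622.

\bibitem{GS} \textsc{M.~Gobbino, R.~S.~Simon}; How many times can a function be iterated?, \emph{J.\ Difference Equ.\ Appl.}\ \textbf{19} (2013), 332--354; arXiv:0901.3230.

\bibitem{HL} \textsc{D.~Henderson, G.~R.~Livesay}; Another generalization of Brouwer's fixed point theorem, \emph{Proc.\ Amer.\ Math.\ Soc.}\ \textbf{19} (1968), 176--177; erratum, 1508--1509.

\bibitem{Ja} \textsc{I.~M.~James}; Reduced product spaces, \emph{Ann.\ of Math.}\ \textbf{62} (1955), 170--197.

\bibitem{Jaw} \textsc{J.~W.~Jaworowski}; A fixed point theorem for manifolds, \emph{Proc.\ Amer.\ Math.\ Soc.}\ \textbf{28} (1971), 275--278.

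\bibitem{Ko} \textsc{D.~N.~Kozlov}; Complexes of directed trees, \emph{J.\ Combin.\ Theory Ser.~A} \textbf{88} (1999), 112--122.

\bibitem{Mi} \textsc{J.~Milnor}; Infinite cyclic coverings, in \emph{Conference on the Topology of Manifolds}, Prindle, Weber \& Schmidt, Boston, 1968, 115--133.

\bibitem{RS} \textsc{C.~P.~Rourke, B.~J.~Sanderson}; \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{ST} \textsc{R.~Shi, M.~Tsukamoto}; Divergent coindex sequence for dynamical systems, arXiv:2103.11654.

\bibitem{Sm} \textsc{S.~Smale}; A Vietoris mapping theorem for homotopy, \emph{Proc.\ Amer.\ Math.\ Soc.}\ \textbf{8} (1957), 604--610.

\bibitem{Sp} \textsc{E.~H.~Spanier}; \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem{Sr} \textsc{R.~Srzednicki}; A generalization of the Lefschetz fixed point theorem and detection of chaos, \emph{Proc.\ Amer.\ Math.\ Soc.}\ \textbf{128} (2000), 1231--1239.

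\end{thebibliography}

\end{document}
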